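\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Lten}{\otimes^{\mathbf{L}}}
\newcommand{\thick}{\mathrm{thick}}
\newcommand{\modu}{\mathrm{mod}\,}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\Gr}{\mathrm{Gr}\,}
\newcommand{\coh}{\mathrm{coh}\,}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\La}{\Lambda}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cY}{\mathcal{Y}}
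\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title{Derived equivalences for noncommutative crepant resolutions in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Van den Bergh's conjecture that all noncommutative crepant resolutions of a Gorenstein ring are derived equivalent. We prove it for resolutions given by sums of rank one modules, when the ring has dimension four and a non-negative grading of Gorenstein parameter one. The singular locus is arbitrary, and the degree zero part may have positive dimension. For Gorenstein parameter $a$ we obtain a derived equivalence between $\bZ/a$-coverings. For two arbitrary resolutions of a four-dimensional local ring, we determine when the natural bimodule between them is tilting.
\end{abstract}

\maketitle

\section{Introduction}

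Noncommutative crepant resolutions (NCCRs, cf.\ Definition \ref{D:NCCR}) were introduced by Van den Bergh \cite{VdB} as algebraic counterparts of crepant resolutions of singularities. They also belong to higher Auslander--Reiten theory: for an $n$-dimensional isolated singularity, Iyama \cite{I} showed that the Cohen--Macaulay generators giving NCCRs are the $(n-1)$-cluster tilting modules. Van den Bergh conjectured that all crepant resolutions of a given singularity, commutative or not, are derived equivalent \cite[Conjecture~4.6]{VdB}. Iyama posed the corresponding problem for cluster tilting modules in \cite{I}.

In dimension at most three, any two NCCRs $\End_R(M)$ and $\End_R(N)$ are derived equivalent, because $\Hom_R(M,N)$ is a tilting module. This is due to Iyama \cite{I}, Iyama and Reiten \cite{IR}, and Iyama and Wemyss \cite{IW1}. In dimension $n$, the argument of \cite{IW1} applies when $\Hom_R(M,N)$ has depth at least $n-1$. Other results in higher dimension include the work of Halpern-Leistner and Sam \cite{HLS} on quasi-symmetric representations, of Tomonaga \cite{T} on toric rings with class group of rank one, of Bin, Han and Hu \cite{BHH} on rings of finite Cohen--Macaulay type, and of Enomoto \cite{E}, who reduces modulo a regular sequence.

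We consider graded rings, and NCCRs which are \emph{splitting} in the sense of Iyama and Nakajima \cite{IN}, that is, given by direct sums of rank one modules. Our first main result is the following (cf.\ Theorem \ref{T:main}).

\medskip
\emph{Let $R=\bigoplus_{i\geq0}R_i$ be a four-dimensional normal Gorenstein domain, finitely generated over a field, with $R\neq R_0$ and $\omega_R\cong R(-1)$. Then any two splitting NCCRs of $R$ are derived equivalent.}
\medskip

This applies to the anticanonical ring of every log terminal Fano threefold, and to many rings for which $R_0$ has positive dimension (cf.\ Section \ref{S:examples}). If $R_0$ is the ground field, the rank one summands can be replaced by slope semistable summands of any rank. The theorem holds in every dimension under a regularity assumption outside the fixed locus of the grading. For $\omega_R\cong R(-a)$ it yields a derived equivalence between the $\bZ/a$-coverings of the two algebras.

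The proof uses the truncation method of Orlov \cite{O}, which Burke and Stevenson \cite{BS} extended to rings whose degree zero part need not be a field. For an isolated singularity with $R_0$ a field and $a=1$, and for NCCRs already known to be non-negatively graded, the conclusion also follows by combining work of Minamoto and Mori \cite{MM} and Keller \cite{K}; see also Amiot, Iyama and Reiten \cite{AIR}. Nordskova and Van den Bergh \cite{NV} classified the NCCRs of anticanonical cones over del Pezzo surfaces in terms of helices. We add two things. Splitting NCCRs can always be graded non-negatively. Moreover, the truncation can be carried out for arbitrary $R_0$ and with singularities outside the fixed locus, where it extends the equivalences supplied by the three-dimensional theory.

Our second main result needs no grading and no condition on ranks. For any two NCCRs $\La=\End_R(M)$ and $\End_R(N)$ of a four-dimensional local ring $(R,\fm)$, the module $X=\Hom_R(M,N)$ satisfies
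\[
\Ext^1_\La(X,X)=0\quad\text{and}\quad\Ext^2_\La(X,X)\cong\Hom_\La(X,H^2_\fm(X)).
\]
It is tilting if and only if the latter group vanishes (cf.\ Theorem \ref{T:local}). In dimension four, this replaces the sufficient condition $H^2_\fm(X)=0$ of \cite{IW1} by one which is necessary and sufficient.

These results fall short of the full conjecture, even in dimension four. We do not treat NCCRs which admit no non-negative grading, beyond the criterion just stated, and for $a>1$ we do not know whether the equivalence descends from the coverings.

Section \ref{S:prelim} collects the background on NCCRs, graded rings and coverings. In Section \ref{S:local} we study the bimodule $\Hom_R(M,N)$ in dimension at most four. Non-negative gradings are constructed in Section \ref{S:gradings}, and Section \ref{S:window} describes the subcategory in which our tilting complexes lie. We prove the first main result in Section \ref{S:main}, and compare NCCRs with a commutative resolution in Section \ref{S:commutative}. Section \ref{S:examples} lists examples.

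\section{Preliminaries}\label{S:prelim}

We fix a field $k$. The ring $R$ is always a normal Gorenstein domain, which is a finitely generated $k$-algebra or a localization of one. Modules are right modules unless stated otherwise. For a complex $V$ of $R$-modules we write $V^*=\RHom_R(V,R)$. The smallest thick subcategory containing a collection $\mathcal S$ of objects is denoted by $\thick(\mathcal S)$.

\subsection{Noncommutative crepant resolutions}

\begin{definition}\label{D:NCCR}
A non-zero finitely generated reflexive $R$-module $M$ \emph{gives an NCCR} if $\La=\End_R(M)$ is a maximal Cohen--Macaulay $R$-module and has finite global dimension. The NCCR is \emph{splitting} if $M$ is a direct sum of modules of rank one.
\end{definition}

This property passes to localizations. Whenever $M$ and $N$ give NCCRs, we set
\[
\La=\End_R(M),\qquad \La'=\End_R(N),\qquad X=\Hom_R(M,N).
\]
Thus $X$ is a $\La'$-$\La$-bimodule, and it is reflexive over $R$. We use the following facts, for which we refer to \cite[Section~2]{IW2} and \cite{IR}.

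\begin{enumerate}
\item[(F1)] If $R$ is local, then $\mathrm{pdim}_\La V+\mathrm{depth}_RV=\dim R$ for every non-zero finitely generated $\La$-module $V$.
\item[(F2)] The natural map $\La'\to\End_\La(X)$ is an isomorphism, and the centre of $\La$ is $R$.
\item[(F3)] The trace form gives an isomorphism of bimodules $\La\cong\La^*$. It has degree zero if $R$ and $M$ are graded.
\end{enumerate}

Every object of $D^b(\modu\La)$ is a perfect complex. So (F3) and adjunction give natural isomorphisms
\begin{equation}\label{E:CY}
\RHom_\La(E,\La)\cong E^*\quad\text{and}\quad\RHom_\La(E,F)^*\cong\RHom_\La(F,E)
\end{equation}
for $E$ and $F$ in $D^b(\modu\La)$. They respect gradings when these are present.

We call $X$ \emph{tilting} if $\Ext^l_\La(X,X)=0$ for $l>0$ and $\La\in\thick(X)$. In this case the evaluation map
\begin{equation}\label{E:ev}
\RHom_\La(X,E)\Lten_{\La'}X\longrightarrow E
\end{equation}
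is an isomorphism for every $E$ in $D^b(\modu\La)$.

Finally, if $R$ is regular local and $M$ gives an NCCR, then $\La$ is free over $R$, and hence $M$ is free by a theorem of Auslander and Goldman \cite[Theorem~4.4]{AG}.

\subsection{Graded rings}\label{S:graded}

From Section \ref{S:gradings} on, $R=\bigoplus_{i\geq0}R_i$ is a finitely generated graded $k$-algebra with $R_+=\bigoplus_{i>0}R_i\neq0$. Shifts are defined by $V(j)_i=V_{i+j}$. The word \emph{degree} always refers to this grading. A complex $V$ \emph{lives in} a set of degrees if $H^l(V)_i=0$ for all $l$ and all $i$ outside this set.

Choose a graded surjection
\[
P=k[y_1,\dots,y_p,x_1,\dots,x_q]\longrightarrow R,
\]
where the $y_i$ have degree zero and the $x_i$ have positive degree. Put $e=\sum_i\deg x_i$ and $c=\dim P-\dim R$. The graded canonical module of $R$ is $\omega_R=\Ext^c_P(R,P(-e))$. We assume that
\[
\omega_R\cong R(-a)
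\]
for an integer $a\geq1$, which is called the \emph{Gorenstein parameter} of $R$.

Let $A$ be a graded module-finite $R$-algebra. We write $\Gr A$ for the category of graded $A$-modules, and $\gr A$ for the subcategory of finitely generated ones. Tensoring with the \v{C}ech complexes of $x_1,\dots,x_q$ gives a functorial triangle
\begin{equation}\label{E:triangle}
\RG_+V\longrightarrow V\longrightarrow QV\longrightarrow\RG_+V[1]
\end{equation}
in $D(\Gr A)$, where $\RG_+$ is local cohomology with support in $R_+$. We have $QV=0$ if and only if the cohomology of $V$ is $R_+$-torsion. Furthermore $\RG_+Q=0$, and $\Hom(QV,QV')\cong\Hom(V,QV')$ for all $V$ and $V'$.

The minimal primes in the support of a finitely generated graded module are homogeneous. Hence such a module is $R_+$-torsion if it vanishes at every homogeneous prime $\fp\not\supseteq R_+$.

We need graded local duality relative to the degree zero part.

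\begin{lemma}\label{L:duality}
Let $V$ be in $D^b(\gr R)$.
\begin{itemize}
\item[(a)] For $j\in\bZ$, the complex $(\RG_+V)_j$ is acyclic if and only if $(V^*)_{-j-a}$ is acyclic.
\item[(b)] The total cohomology of $(\RG_+V)_{\geq0}$ is finitely generated over $R_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $P_0=k[y_1,\dots,y_p]$. For a finitely generated graded free $P$-module $F$, the local cohomology with support in $(x_1,\dots,x_q)$ is concentrated in $H^q$. There is a natural isomorphism
\[
H^q_{(x)}(F)_j\cong\Hom_{P_0}\big(\Hom_P(F,P(-e))_{-j},P_0\big).
\]
We apply this to a finite free resolution of $V$ over $P$. Since $\RHom_P(V,P(-e))\cong V^*(-a)[-c]$, we get
\[
(\RG_+V)_j\cong\RHom_{P_0}\big((V^*)_{-j-a},P_0\big)[c-q].
\]
The functor $\RHom_{P_0}(-,P_0)$ is a duality on $D^b(\modu P_0)$, which gives (a). As $R$ is Gorenstein, $V^*$ lies in $D^b(\gr R)$, so $(V^*)_{-j-a}$ is acyclic for $j\gg0$. This gives (b).
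\end{proof}

\subsection{Cyclic coverings}\label{S:covering}

Let $\La$ be a graded module-finite $R$-algebra, and set
\[
G=\bigoplus_{i=0}^{a-1}\La(-i),\qquad\La^{[a]}=\bigoplus_{j\in\bZ}\Hom_{\gr\La}(G,G(aj)).
\]
We call $\La^{[a]}$ the \emph{$\bZ/a$-covering} of $\La$. Note that $\La^{[1]}=\La$.

Let $\pi_*$ be the functor which reduces a $\bZ$-grading modulo $a$. Then $\pi_*G$ is a projective generator of the category of $\bZ/a$-graded $\La$-modules, with endomorphism ring $\La^{[a]}$. We use it to identify this category with the category of $\La^{[a]}$-modules. For perfect graded complexes $E$ and $F$ we have
\begin{equation}\label{E:pushdown}
\Hom(\pi_*E,\pi_*F[l])\cong\bigoplus_{j\in\bZ}\Hom(E,F(aj)[l]).
\end{equation}

\section{The bimodule $\Hom_R(M,N)$ in dimension at most four}\label{S:local}

Throughout this section $(R,\fm)$ is local of dimension $n$, and $M$ and $N$ give NCCRs. We first record that only the vanishing of extensions has to be checked. The argument is the usual one showing that a connected Calabi--Yau category has no semiorthogonal decomposition.

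\begin{lemma}\label{L:generation}
If $\Ext^l_\La(X,X)=0$ for all $l>0$, then $X$ is tilting.
\end{lemma}

\begin{proof}
Put $B=\RHom_\La(X,\La)\Lten_{\La'}X$, and complete the evaluation map to a triangle
\[
B\longrightarrow\La\longrightarrow C\longrightarrow B[1].
\]
Since $\La'$ has finite global dimension, $B$ lies in $\thick(X)$. By (F2) and the assumption we have $\RHom_\La(X,X)\cong\La'$, so the first map becomes an isomorphism under $\RHom_\La(X,-)$. Thus $\RHom_\La(X,C)=0$, and then $\RHom_\La(C,X)=0$ by \eqref{E:CY}.

It follows that there are no non-zero morphisms between shifts of $B$ and $C$, in either direction. Hence the triangle splits, and $\La\cong\End(B)\times\End(C)$ as rings. We have $B\neq0$, because $\RHom_\La(X,B)\cong X^*\neq0$. The centre of $\La$ is a domain, so $C=0$.
\end{proof}

Part (a) of the next theorem is known \cite{I,IR,IW1}. It comes out of the same computation as part (b).

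\begin{thm}\label{T:local}
Let $M$ and $N$ give NCCRs of $R$.
\begin{itemize}
\item[(a)] If $n\leq3$, then $X$ is tilting.
\item[(b)] If $n=4$, then $\mathrm{pdim}_\La X\leq2$ and
\[
\Ext^1_\La(X,X)=0,\qquad\Ext^2_\La(X,X)\cong\Hom_\La(X,H^2_\fm(X)).
\]
In particular, $X$ is tilting if and only if $\Hom_\La(X,H^2_\fm(X))=0$.
\end{itemize}
\end{thm}

\begin{proof}
The reflexive module $X$ has depth at least $\min(n,2)$. If $n\leq2$, then it is projective by (F1), and Lemma \ref{L:generation} applies.

Let $n\in\{3,4\}$, and assume that the theorem holds in smaller dimension. By (F1) we have $\mathrm{pdim}_\La X\leq n-2$. Put $F=\RHom_\La(X,X)$. By (F2) there is a triangle
\[
\La'\longrightarrow F\longrightarrow F'\longrightarrow\La'[1],
\]
where $H^l(F')=\Ext^l_\La(X,X)$ for $1\leq l\leq n-2$, and $H^l(F')=0$ otherwise. These modules have finite length, by (a) applied at the non-maximal primes. Hence $\RG_\fm F'\cong F'$. As $H^l_\fm(\La')=0$ for $l<n$, we obtain
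\[
H^l(\RG_\fm F)\cong\Ext^l_\La(X,X)\qquad\text{for }1\leq l\leq n-2.
\]
On the other hand $X$ is perfect, so
\[
\RG_\fm F\cong\RHom_\La(X,\RG_\fm X).
\]
We have $H^l_\fm(X)=0$ for $l<2$. Therefore the right hand side has $H^1=0$ and $H^2\cong\Hom_\La(X,H^2_\fm(X))$. Both statements now follow from Lemma \ref{L:generation}.
\end{proof}

\begin{remark}
For $n=4$ the module $H^2_\fm(X)$ has finite length. So $X$ is tilting whenever no composition factor of $H^2_\fm(X)$ is a quotient of $X$.
\end{remark}

\section{Non-negative gradings}\label{S:gradings}

From now on $R$ is graded as in Section \ref{S:graded}. We say that a finitely generated $R$-module $M$ is \emph{non-negative} if it has a grading for which $\End_R(M)_i=0$ for all $i<0$.

\begin{lemma}\label{L:rank one}
Every finite direct sum of rank one reflexive $R$-modules is non-negative.
\end{lemma}

\begin{proof}
Write $M=L_1\oplus\dots\oplus L_r$ with $L_i$ of rank one. The class group of a graded normal domain is generated by homogeneous prime divisors \cite[Section~10]{F}, so we may assume that each $L_i$ is graded.

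The graded module $\Hom_R(L_i,L_j)$ is non-zero and finitely generated. Let $d_{ij}$ be the least degree in which it is non-zero. A composite of non-zero maps between torsion-free modules of rank one is non-zero, and therefore
\[
d_{1j}\leq d_{1i}+d_{ij}.
\]
Now replace each $L_i$ by $L_i(d_{1i})$. The least degree of a non-zero map from the $i$th to the $j$th summand becomes $d_{1i}+d_{ij}-d_{1j}\geq0$.
\end{proof}

There is an analogue in higher rank when $R_0=k$. For $V$ in $\gr R$, let $h_V(t)$ be the Hilbert series of $V$ divided by that of $R$. This rational function is regular at $t=1$, and $h_V(1)$ is the rank of $V$. If the rank is positive, the \emph{slope} of $V$ is
\[
\mu(V)=-h_V'(1)/h_V(1).
\]
We have $\mu(V(1))=\mu(V)+1$. A non-zero torsion-free module $V$ is \emph{semistable} if $\mu(V')\leq\mu(V)$ for all non-zero graded submodules $V'$.

\begin{lemma}\label{L:semistable}
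If $R_0=k$, then every finite direct sum of semistable modules is non-negative.
\end{lemma}

\begin{proof}
Shift each summand so that its slope lies in $[0,1)$. Let $V$ and $V'$ be summands, and let $I$ be the image of a non-zero map $V\to V'(j)$ of degree zero. Both $h_V(1)$ and $h'_V(1)$ are additive on short exact sequences, so semistability gives
\[
\mu(V)\leq\mu(I)\leq\mu(V')+j.
\]
Hence $j>-1$.
\end{proof}

\section{The window subcategory}\label{S:window}

Throughout this section $M$ is a graded module giving an NCCR, and we assume that $\La_i=0$ for $i<0$. With $G$ as in Section \ref{S:covering}, we set
\[
\cW=\thick(G)\subseteq D^b(\gr\La).
\]
The two propositions below are a version of Orlov's theorem \cite{O} for $\La$. We prove them directly, since neither $R_0$ nor $\La_0$ is assumed to be finite dimensional.

We start with an observation. A module in $\gr\La$ which lives in degrees $\geq b$ has a resolution by finite sums of modules $\La(-i)$ with $i\geq b$, and a sufficiently high syzygy in this resolution is projective. Consequently
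\begin{equation}\label{E:thick}
\thick\{\La(-i)\mid i\geq b\}=\{E\in D^b(\gr\La)\mid E\text{ lives in degrees}\geq b\}.
\end{equation}
The same holds for left modules.

\begin{proposition}\label{P:window}
An object $E$ of $D^b(\gr\La)$ lies in $\cW$ if and only if $E$ lives in degrees $\geq0$ and $\RG_+E$ lives in degrees $<0$.
\end{proposition}

\begin{proof}
By (F3) and Lemma \ref{L:duality}(a), the complex $\RG_+\La$ lives in degrees $\leq-a$. So $\La(-i)$ satisfies both conditions for $0\leq i<a$. The objects which satisfy them form a thick subcategory, which therefore contains $\cW$.

Conversely, assume that $E$ satisfies both conditions. By Lemma \ref{L:duality}(a) and \eqref{E:CY}, the complex of left modules $\RHom_\La(E,\La)$ lives in degrees $>-a$. We apply \eqref{E:thick} to this complex and dualize. This shows that $E$ is a direct summand of a bounded complex $F$ whose terms are finite sums of modules $\La(-i)$ with $i<a$.

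Since $\La$ is non-negatively graded, the summands $\La(-i)$ with $i<0$ form a subcomplex $F'$ of $F$. The quotient $F/F'$ lies in $\cW$. For $i<0$ and all $l$ we have
\[
\Hom(\La(-i),E[l])=H^l(E)_i=0,
\]
so $\Hom(F',E)=0$. Hence the retraction $F\to E$ factors through $F/F'$. Thus $E$ is a direct summand of $F/F'$, and lies in $\cW$.
\end{proof}

\begin{proposition}\label{P:lift}
The following hold.
\begin{itemize}
\item[(a)] For every $V$ in $D^b(\gr\La)$ there is an object $E$ of $\cW$ with $QE\cong QV$.
\item[(b)] Let $E$ and $F$ be in $\cW$, and let $l\in\bZ$. If $j<0$, then $\Hom(E,F(aj)[l])=0$. If $j\geq0$, then $Q$ induces a bijection
\[
\Hom(E,F(aj)[l])\longrightarrow\Hom(QE,QF(aj)[l]).
\]
\end{itemize}
\end{proposition}

\begin{proof}
(a) Put $E=(QV)_{\geq0}$. This is a subcomplex of $QV$, as $\La$ is non-negatively graded. Truncating \eqref{E:triangle} gives a triangle
\[
(\RG_+V)_{\geq0}\longrightarrow V_{\geq0}\longrightarrow E\longrightarrow(\RG_+V)_{\geq0}[1].
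\]
By Lemma \ref{L:duality}(b), the total cohomology of $E$ is finitely generated. So $E$ lies in $D^b(\gr\La)$, and it lives in degrees $\geq0$.

The quotient $C=QV/E$ is zero in degrees $\geq0$, so its terms are $R_+$-torsion. Therefore $QC=0$ and $\RG_+C\cong C$. It follows that $QE\cong QV$. Since $\RG_+QV=0$, it also follows that $\RG_+E\cong C[-1]$, which lives in degrees $<0$. Now Proposition \ref{P:window} shows that $E$ lies in $\cW$.

(b) We may assume that $E=\La(-i)$ with $0\leq i<a$. Then
\[
\Hom(E,F(aj)[l])=H^l(F)_{i+aj}.
\]
For $j<0$ we have $i+aj<0$, so this vanishes by Proposition \ref{P:window}. For $j\geq0$ the map in question is $H^l(F)_{i+aj}\to H^l(QF)_{i+aj}$. It is bijective by \eqref{E:triangle}, because $\RG_+F$ lives in degrees $<0$.
\end{proof}

\section{Derived equivalences}\label{S:main}

\subsection{Extending an equivalence over the fixed locus}

\begin{thm}\label{T:extension}
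Let $M$ and $N$ be graded modules giving NCCRs, such that $\La$ and $\La'$ are non-negatively graded. Assume that $X_\fp$ is a tilting $\La_\fp$-module for every homogeneous prime $\fp\not\supseteq R_+$. Then $\La^{[a]}$ and $\La'^{[a]}$ are derived equivalent.
\end{thm}

\begin{proof}
We write $G'$ and $\cW'$ for the analogues of $G$ and $\cW$ over $\La'$. Consider the functor
\[
\Phi=-\Lten_{\La'}X\colon D(\Gr\La')\longrightarrow D(\Gr\La).
\]
It commutes with degree shifts. It also commutes with $Q$, which is given by tensoring with a complex of flat $R$-modules.

\smallskip
{\bf Step 1:} We show that $\Phi$ induces bijections
\begin{equation}\label{E:ff}
\Hom(QG',QG'(j)[l])\longrightarrow\Hom(\Phi QG',\Phi QG'(j)[l])
\end{equation}
for all $j$ and $l$. It is enough to prove this with $\La'$ in place of $G'$. As $X$ is perfect over $\La$, the map then becomes
\[
H^l(Q\La')_j\longrightarrow H^l(Q\,\RHom_\La(X,X))_j .
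\]
The cone of $\La'\to\RHom_\La(X,X)$ has finitely generated graded cohomology. By assumption, this cohomology vanishes at all homogeneous primes $\fp\not\supseteq R_+$. So it is $R_+$-torsion, and $Q$ annihilates the cone. This proves the claim.

\smallskip
{\bf Step 2:} By Proposition \ref{P:lift}(a), applied to $\Phi G'$, there is an object $T$ of $\cW$ with $QT\cong\Phi QG'$. We fix such an isomorphism. For $j\geq0$, Proposition \ref{P:lift}(b) and \eqref{E:ff} give bijections
\begin{align*}
\Hom(T,T(aj)[l])&\cong\Hom(QT,QT(aj)[l])\\
&\cong\Hom(QG',QG'(aj)[l])\cong\Hom(G',G'(aj)[l]).
\end{align*}
They are induced by functors which commute with degree shifts, so they are compatible with composition. For $j<0$ the first and the last space both vanish, again by Proposition \ref{P:lift}(b). Using \eqref{E:pushdown}, we conclude that
\[
\Hom(\pi_*T,\pi_*T[l])=0\ \text{ for }l\neq0,\qquad\End(\pi_*T)\cong\La'^{[a]}.
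\]

\smallskip
{\bf Step 3:} We show that $G\in\thick(T)$. Put $V=\RHom_\La(X,G)$, which is an object of $D^b(\gr\La')$. By \eqref{E:ev}, the evaluation map $\Phi V\to G$ is an isomorphism at every homogeneous prime $\fp\not\supseteq R_+$. Its cone has finitely generated graded cohomology, so $\Phi QV\cong QG$ as in Step 1.

By Proposition \ref{P:lift}(a) there is an object $E'$ of $\cW'=\thick(G')$ with $QE'\cong QV$. Hence
\[
QG\cong\Phi QE'\in\thick(\Phi QG')=\thick(QT).
\]
The functor $Q$ is fully faithful on $\cW$ by Proposition \ref{P:lift}(b), and $\cW$ is idempotent complete. So $Q$ maps $\thick(T)$ onto $\thick(QT)$, up to isomorphism, and $G$ lies in $\thick(T)$.

\smallskip
By Step 3, the perfect complex $\pi_*T$ generates the projective generator $\pi_*G$. Together with Step 2, this shows that $\pi_*T$ is a tilting complex over $\La^{[a]}$ with endomorphism ring $\La'^{[a]}$. The theorem follows from Rickard's theorem \cite{R}.
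\end{proof}

\begin{remark}
For $a=1$ the tilting complex is $(QX)_{\geq0}$. In other words, we take the derived sections of $X$ outside the fixed locus $V(R_+)$, and discard the part of negative degree.
\end{remark}

\subsection{Splitting and semistable NCCRs}

\begin{thm}\label{T:main}
Let $R$ be graded as in Section \ref{S:graded}, with Gorenstein parameter $a$. Assume that one of the following holds:
\begin{enumerate}
\item $\dim R\leq4$;
\item $R_\fp$ is regular for every homogeneous prime $\fp\not\supseteq R_+$ of height at least $4$.
\end{enumerate}
Let $M$ and $N$ give NCCRs. Assume that each of them is a direct sum of rank one modules or, if $R_0=k$, a direct sum of semistable modules. Then $M$ and $N$ can be graded so that $\La^{[a]}$ and $\La'^{[a]}$ are derived equivalent. In particular, if $a=1$, then $\End_R(M)$ and $\End_R(N)$ are derived equivalent.
\end{thm}

\begin{proof}
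By Lemmas \ref{L:rank one} and \ref{L:semistable}, we can grade $M$ and $N$ so that $\La$ and $\La'$ are non-negatively graded.

Let $\fp\not\supseteq R_+$ be a homogeneous prime. It is strictly contained in the prime $(\fp\cap R_0)\oplus R_+$, so its height is less than $\dim R$. Thus (1) implies (2), and we may assume (2). If $\fp$ has height at most $3$, then $X_\fp$ is tilting by Theorem \ref{T:local}(a). Otherwise $R_\fp$ is regular, so $M_\fp$ and $N_\fp$ are free, and $X_\fp$ is a projective generator over $\La_\fp$. The claim now follows from Theorem \ref{T:extension}.
\end{proof}

\begin{remark}
By Theorem \ref{T:local}(b), regularity at a prime $\fp$ of height $4$ can be replaced by the vanishing of $\Hom_{\La_\fp}(X_\fp,H^2_{\fp}(X_\fp))$. For $\dim R=5$ these are the only primes at which a condition is needed.
\end{remark}

\section{Comparison with a commutative resolution}\label{S:commutative}

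Throughout this section $k$ has characteristic zero, and we assume that $U=\Spec R\setminus V(R_+)$ is smooth. Then $\cZ=[U/\mathbb G_m]$ is a smooth Deligne--Mumford stack, proper over $\Spec R_0$, with canonical bundle $\cO(-a)$. Let $\rho\colon\cY\to\cZ$ be the total space of $\cO(-1)$. The natural map $\cY\to\Spec R$ is the weighted blow-up of $V(R_+)$. It is a stacky resolution of singularities, and it is crepant if $a=1$.

\begin{thm}\label{T:commutative}
Let $M$ be a graded module giving an NCCR, such that $\La$ is non-negatively graded. Let $\cM$ be the sheaf on $\cZ$ associated to $M$.
\begin{itemize}
\item[(a)] The sheaf $\bigoplus_{i=0}^{a-1}\cM(-i)$ is a tilting bundle on $\cZ$.
\item[(b)] If $a=1$, then $\rho^*\cM$ is a tilting bundle on $\cY$ with endomorphism ring $\La$. In particular $D^b(\modu\La)\simeq D^b(\coh\cY)$.
\end{itemize}
\end{thm}

\begin{proof}
Since $U$ is regular, $M$ is locally free on $U$. Hence
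\[
\Ext^l_\cZ(\cM,\cM(j))\cong H^l(Q\La)_j .
\]
As $\RG_+\La$ lives in degrees $\leq-a$, for $j>-a$ this is $\La_j$ if $l=0$, and zero if $l\neq0$. This gives the vanishing of extensions in (a).

Now let $\mathcal F$ be the coherent sheaf on $\cZ$ associated to a module $F$ in $\gr R$. By Proposition \ref{P:lift}(a), there is an object $E$ of $\cW$ with $QE\cong Q\,\Hom_R(M,F)$. On $U$, the functors $\Hom_R(M,-)$ and $-\otimes_\La M$ are inverse equivalences. So $\mathcal F$ is isomorphic to the complex on $\cZ$ associated to $E\Lten_\La M$. This complex lies in $\thick\{\cM(-i)\mid 0\leq i<a\}$, which proves (a).

For (b), the morphism $\rho$ is affine with $\rho_*\cO_\cY=\bigoplus_{j\geq0}\cO(j)$. Hence
\[
\Ext^l_\cY(\rho^*\cM,\rho^*\cM)\cong\bigoplus_{j\geq0}\Ext^l_\cZ(\cM,\cM(j)),
\]
which is $\La$ for $l=0$, and zero otherwise. By (a), the bundle $\cM$ generates the derived category of quasi-coherent sheaves on $\cZ$. Since $\rho$ is affine, $\rho^*\cM$ generates that of $\cY$. The equivalence follows, because $\cY$ is smooth and $\La$ has finite global dimension.
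\end{proof}

The construction of Calabi--Yau algebras from helices is described by Bridgeland and Stern in \cite{BrS}. For line bundles we obtain a converse in every dimension; for del Pezzo surfaces, see \cite{NV}.

\begin{corollary}\label{C:Fano}
Let $Z$ be a smooth complex Fano variety, and let $R=\bigoplus_{i\geq0}H^0(Z,\omega_Z^{-i})$. Every splitting NCCR of $R$ is given by a full strong exceptional collection of line bundles on $Z$, and is derived equivalent to the total space of $\omega_Z$.
\end{corollary}

\begin{proof}
Here $a=1$ and $\cZ=Z$. By Lemma \ref{L:rank one} and Theorem \ref{T:commutative}, the summands of $\cM$ are line bundles whose sum is a tilting bundle. There is no cycle of non-zero maps between pairwise non-isomorphic line bundles on $Z$. So the distinct summands can be ordered to form an exceptional collection.
\end{proof}

\section{Examples}\label{S:examples}

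We list some four-dimensional rings of Gorenstein parameter one. By Theorem \ref{T:main}, for each of them the splitting NCCRs, when they exist, form a single derived equivalence class.

\subsection{Anticanonical rings}
Let $Z$ be a complex Fano threefold with log terminal singularities, and let $R=\bigoplus_{i\geq0}H^0(Z,\cO_Z(-iK_Z))$. Then $R$ is a normal Cohen--Macaulay domain by Kawamata--Viehweg vanishing, and $\omega_R\cong R(-1)$ by Watanabe's description of the canonical module \cite{W}. Each singular point of $Z$ which is not a cyclic quotient singularity gives a curve of singular points of $\Spec R$. As $R_0=\mathbb C$, the theorem also covers all NCCRs with semistable summands.

\subsection{Rings with a fixed divisor}
Assume that $R_+$ has height one, that the degrees in which $R$ is non-zero generate $\bZ$, and that $\omega_R$ is a shift of $R$. Let $K$ be the field of fractions of $R_0$. Then $K\otimes_{R_0}R$ is a one-dimensional normal graded domain with degree zero part $K$. So it is a polynomial ring over $K$ in one variable of degree one, and therefore $a=1$.

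This includes the hypersurfaces
\[
k[x,y,z,u,v]/(xy-z\,g(u,v)),\qquad g\neq0,
\]
whenever $g$ is a non-zero constant. For arbitrary $g\neq0$ one obtains $a=1$ directly from the grading in which $x$ and $z$ have degree one and $y,u,v$ have degree zero. It also includes the four-dimensional Gorenstein toric rings, graded by the order of vanishing along a torus-invariant prime divisor.

\end{document}
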